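\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{ytableau}

\newcommand{\YY}{\mathbf Y}
\newcommand{\CC}{\mathbf C}
\newcommand{\U}{\mathcal U}
\newcommand{\id}{\mathrm{id}}

\title{Up-, Down-, and Row Operators on Young's Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\emph{Keywords}: Young's lattice, Schur operator, quadratic presentation, one-sided inverse.}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{abstract}
Fomin's Schur operators $u_i$ and $d_i$ lengthen and shorten the $i$th column of a partition by one box. Liu and Smith proved that five families of quadratic relations present the algebra that these operators generate. We give a short, self-contained proof of their theorem by changing generators to the products $u_n\cdots u_1$ and $d_1\cdots d_n$, which insert and delete a whole row.
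\end{abstract}

\maketitle

\section{Introduction}

For $i\geq 1$, the \emph{up-operator} $u_i$ lengthens column $i$ of a Young diagram by one box, and the \emph{down-operator} $d_i$ shortens it by one box. Each returns $0$ when the outcome would fail to be a Young diagram. These are the \emph{Schur operators} of Fomin~\cite{fomin}. Summing over $i$ gives the operators $U$ and $D$ that make Young's lattice a differential poset in the sense of Stanley~\cite{stanley}.

Fomin and Greene~\cite{fomingreene} observed that the $u_i$ obey the local plactic relations. Liu and Smith~\cite{LS1} and Meinel~\cite{meinel} showed that one further family, of degree $4$, completes the list of relations among the $u_i$. For the $u_i$ and $d_i$ together, Liu and Smith~\cite{LS2} then proved that nothing is needed beyond the quadratic relations found in~\cite{fomin}.

\begin{theorem}[Liu--Smith]\label{main}
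The algebra of operators generated by all the $u_i$ and $d_i$ has the following presentation:
\begin{alignat}{2}
u_iu_j &= u_ju_i &&\qquad\text{for } |i-j|\geq 2, \label{uu}\\
d_id_j &= d_jd_i &&\qquad\text{for } |i-j|\geq 2, \label{dd}\\
d_iu_j &= u_jd_i &&\qquad\text{for } i\neq j, \label{du}\\
d_1u_1 &= \id, \label{one}\\
d_{i+1}u_{i+1} &= u_id_i. \label{shift}
\end{alignat}
\end{theorem}

The proof in~\cite{LS2}, which is the only earlier one we know, classifies words in the generators by two vectors of statistics and shows that the ideal of relations is binomial. It then derives six families of cubic identities and uses them, in an induction with four cases, to bring each word to a representative that depends on two auxiliary parameters.

In this paper we replace these steps by a change of generators. The products $a_n=u_n\cdots u_1$ and $b_n=d_1\cdots d_n$ insert and delete a row of length $n$. A few lines of computation with \eqref{uu}--\eqref{shift} show that they generate the algebra, that $b_na_n=\id$, and that those with different subscripts commute. Every word can therefore be rewritten as one that deletes some rows and then inserts some rows. Such words act linearly independently, and the theorem follows.

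The row operators themselves are well known. They are the creation and annihilation operators of the phase model~\cite{BIK}, and Korff and Stroppel~\cite{KS} factor the affine analogues of the $u_i$ through them as in \eqref{factor} below. Bavula~\cite{bavula} studied the algebra generated by finitely many such pairs, and our linear independence argument is the one in \cite[Corollary~2.2]{bavula}. From~\cite{LS2} we borrow one identity and one way of using \eqref{shift}, both credited and proved where they appear. Our contribution is to derive the relations among the row operators directly from \eqref{uu}--\eqref{shift}.

Section~\ref{prelim} sets up notation, and Section~\ref{algebra} proves Theorem~\ref{main}. Section~\ref{sub}, which is not needed for the proof, applies the same argument to the operators on the first $n$ columns.

\section{Preliminaries}\label{prelim}

We begin by describing the $u_i$ and $d_i$ in terms of rows.

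\subsection{Partitions}
We regard a \emph{partition} $\lambda$ as a finite multiset of positive integers $\lambda_1\geq\dots\geq\lambda_\ell$, called its \emph{parts}, and write $|\lambda|$ for their sum. Its \emph{Young diagram} has left-justified rows of lengths $\lambda_1,\dots,\lambda_\ell$ from top to bottom. \emph{Young's lattice} $\YY$ is the set of all partitions, including the empty partition $\varnothing$, ordered by containment of diagrams. All of our operators act on the space $\CC[\YY]$ of finite complex linear combinations of partitions.

\subsection{Row operators}
For $i\geq1$, let $A_i$ be the operator that inserts a part $i$ into a partition. Let $B_i$ be the operator that deletes one part $i$, returning $0$ if there is none. Put $A_0=B_0=\id$. We have $B_iA_i=\id$ for all $i\geq 0$. Since $A_i$ and $B_i$ involve only the multiplicity of the part $i$, row operators with different subscripts commute.

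\subsection{Up- and down-operators}
Write $\U$ for the free unital $\CC$-algebra on the symbols $u_i$ and $d_i$ for $i\geq1$. It acts on $\CC[\YY]$ by the rules in the introduction, with the rightmost factor of a word acting first.

A box can be added to column $i$ exactly when $i=1$ or some row has length $i-1$. It starts a new row in the first case and extends the highest row of length $i-1$ in the second. A box can be removed from column $i$ exactly when some row has length $i$, and it comes from the lowest such row. Hence
\begin{equation}\label{factor}
u_i \text{ acts as } A_iB_{i-1}, \qquad d_i \text{ acts as } A_{i-1}B_i.
\end{equation}

\begin{example}
The word $u_3u_2u_1$ sends $(4,1)$ to $(4,3,1)$, just as $A_3$ does.
\ytableausetup{smalltableaux}
\[
\ydiagram{4,1}\;\xrightarrow{u_1}\;\ydiagram{4,1,1}\;\xrightarrow{u_2}\;\ydiagram{4,2,1}\;\xrightarrow{u_3}\;\ydiagram{4,3,1}
\]
\end{example}

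\section{The algebra of up- and down-operators}\label{algebra}

Denote by $I\subseteq\U$ the kernel of the action on $\CC[\YY]$, and by $J$ the two-sided ideal that imposes \eqref{uu}--\eqref{shift}. Theorem~\ref{main} asserts that $I=J$. Throughout this section, $\equiv$ means congruence modulo $J$.

\begin{proposition}\label{easy}
Relations \eqref{uu}--\eqref{shift} hold on $\CC[\YY]$, that is, $J\subseteq I$.
\end{proposition}
\begin{proof}
Two row operators commute unless they are $A_k$ and $B_k$ for the same $k$. In \eqref{factor}, such a pair is split between $u_i$ and $u_j$, or between $d_i$ and $d_j$, only if $|i-j|=1$. It is split between $d_i$ and $u_j$ only if $i=j$. This gives \eqref{uu}--\eqref{du}.

For $i\geq0$, the word $d_{i+1}u_{i+1}$ acts as $A_iB_{i+1}A_{i+1}B_i=A_iB_i$. Taking $i=0$ gives \eqref{one}. For $i\geq1$, the word $u_id_i$ also acts as $A_iB_{i-1}A_{i-1}B_i=A_iB_i$, which gives \eqref{shift}.
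\end{proof}

For the reverse inclusion, we will find a spanning set of $\U/J$ that acts linearly independently. It is built from words that represent the row operators.

\begin{definition}
Put $a_0=b_0=\id$, and for $n\geq1$ put
\[
a_n=u_na_{n-1}=u_n\cdots u_1,\qquad b_n=b_{n-1}d_n=d_1\cdots d_n.
\]
For a partition $\lambda$, put $a_\lambda=a_{\lambda_1}\cdots a_{\lambda_\ell}$ and $b_\lambda=b_{\lambda_1}\cdots b_{\lambda_\ell}$, with $a_\varnothing=b_\varnothing=\id$.
\end{definition}

By \eqref{factor}, the words $a_n$ and $b_n$ act as the telescoping products
\[
(A_nB_{n-1})\cdots(A_2B_1)(A_1B_0)=A_n,\qquad (A_0B_1)(A_1B_2)\cdots(A_{n-1}B_n)=B_n.
\]
We must show that they already behave like $A_n$ and $B_n$ modulo $J$. The first step is the identity of \cite[Lemma~3.5]{LS2}.

\begin{lemma}\label{cancel}
For $n\geq1$, we have $d_na_n\equiv a_{n-1}$ and $b_na_n\equiv\id$.
\end{lemma}
\begin{proof}
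For $n=1$, the first claim is \eqref{one}. For $n>1$, relation \eqref{shift} and induction give
\[
d_na_n=d_nu_na_{n-1}\equiv u_{n-1}d_{n-1}a_{n-1}\equiv u_{n-1}a_{n-2}=a_{n-1}.
\]
Consequently $b_na_n=b_{n-1}d_na_n\equiv b_{n-1}a_{n-1}\equiv\dots\equiv\id$.
\end{proof}

The operator $u_nd_n$ tests for a row of length $n$, and generators with smaller subscripts cannot destroy such a row. The next lemma shows that the relations account for this. Its device of trading $u_nd_n$ for $d_{n+1}u_{n+1}$ also appears in the proof of \cite[Lemma~3.6]{LS2}.

\begin{lemma}\label{absorb}
If $n\geq 1$ and $x$ is a word in the $u_i$ and $d_i$ with $i<n$, then $u_nd_n\,xa_n\equiv xa_n$.
\end{lemma}
\begin{proof}
By \eqref{shift} we have $u_nd_n\equiv d_{n+1}u_{n+1}$, which commutes with $x$ modulo $J$ by \eqref{uu}--\eqref{du}. Using Lemma~\ref{cancel}, we get $u_nd_nxa_n\equiv xu_nd_na_n\equiv xu_na_{n-1}=xa_n$.
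\end{proof}

The choices $x=b_{n-1}$ and $x=a_m$ now yield all the remaining relations.

\begin{proposition}\label{rows}
Let $n\geq1$.
\begin{enumerate}
\item[(a)] We have $u_n\equiv a_nb_{n-1}\equiv b_{n-1}a_n$ and $d_n\equiv a_{n-1}b_n$.
\item[(b)] If $m<n$, then $a_m$ and $b_m$ both commute with $a_n$ and $b_n$ modulo $J$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $T$ be the anti-automorphism of $\U$ that reverses words and exchanges each $u_i$ with $d_i$. It exchanges \eqref{uu} with \eqref{dd} and preserves each of the families \eqref{du}--\eqref{shift}, so it preserves $J$. It also exchanges each $a_k$ with $b_k$. It is therefore enough to prove the claim about $u_n$ in (a) and the claims about $a_n$ in (b).

(a) By \eqref{du} and Lemma~\ref{cancel},
\begin{equation}\label{ba}
b_{n-1}a_n=b_{n-1}u_na_{n-1}\equiv u_nb_{n-1}a_{n-1}\equiv u_n.
\end{equation}
Thus Lemma~\ref{absorb} with $x=b_{n-1}$ says that $u_nd_nu_n\equiv u_n$. Now $a_1b_0=u_1$, and for $n>1$, induction and \eqref{shift} give
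\[
a_nb_{n-1}=u_n(a_{n-1}b_{n-2})d_{n-1}\equiv u_nu_{n-1}d_{n-1}\equiv u_nd_nu_n\equiv u_n.
\]
Together with \eqref{ba}, this proves (a).

(b) Modulo $J$, the word $b_m$ commutes with $a_{m+1}$ by (a), and with every $u_k$ for $k>m+1$ by \eqref{du}. Since $a_n$ is a product of such factors, $b_m$ commutes with $a_n$.

Finally, we prove $a_ma_n\equiv a_na_m$ by induction on $n$, starting from the trivial case $n=m$. For $n>m$,
\begin{alignat*}{2}
a_ma_n &\equiv u_nd_na_ma_n &&\qquad(\text{Lemma~\ref{absorb}})\\
&\equiv u_na_md_na_n &&\qquad\eqref{du}\\
&\equiv u_na_ma_{n-1} &&\qquad(\text{Lemma~\ref{cancel}})\\
&\equiv u_na_{n-1}a_m &&\qquad(\text{induction}),
\end{alignat*}
and the last word is $a_na_m$.
\end{proof}

We can now deduce Theorem~\ref{main}, along with a basis for the algebra.

\begin{theorem}\label{basis}
We have $I=J$, and the words $a_\lambda b_\mu$ for $\lambda,\mu\in\YY$ form a basis of $\U/I$.
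\end{theorem}
\begin{proof}
By Proposition~\ref{rows}(a), every word is congruent to a product of $a$'s and $b$'s. Whenever some $b_i$ immediately precedes some $a_j$, we may cancel the two if $i=j$ (Lemma~\ref{cancel}) and swap them otherwise (Proposition~\ref{rows}(b)). In this way all the $a$'s move to the left of all the $b$'s, and Proposition~\ref{rows}(b) lets us sort each group. Hence the $a_\lambda b_\mu$ span $\U/J$.

Next, let $R=\sum c_{\lambda\mu}a_\lambda b_\mu$ be a finite sum whose coefficients are not all zero. Among the partitions $\mu$ for which some $c_{\lambda\mu}\neq0$, choose one, $\nu$, with $|\nu|$ minimal. The word $b_\mu$ deletes the parts of $\mu$, so $b_\nu(\nu)=\varnothing$, while $b_\mu(\nu)=0$ if $\mu\neq\nu$ and $|\mu|\geq|\nu|$. Since $a_\lambda(\varnothing)=\lambda$, we obtain
\[
R(\nu)=\sum_\lambda c_{\lambda\nu}\,\lambda\neq0.
\]
Hence the $a_\lambda b_\mu$ are linearly independent in $\U/I$.

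The surjection $\U/J\to\U/I$ given by Proposition~\ref{easy} thus takes a spanning family to a linearly independent one, so it is an isomorphism.
\end{proof}

\begin{example}
The degree $4$ relation of \cite{LS1} equates $u_{i+1}u_{i+2}u_{i+1}u_i$ with $u_{i+1}u_{i+2}u_iu_{i+1}$. After substituting $u_k\equiv a_kb_{k-1}$, both words reduce to $a_{i+2}a_{i+1}b_ib_{i-1}$.
\end{example}

\section{Subalgebras}\label{sub}

Liu and Smith \cite[Section~5]{LS2} ask which sets of up- and down-operators have defining relations of bounded degree. The argument above settles the case of the first $n$ columns. Fix $n\geq2$, and let $\U_n\subseteq\U$ be the subalgebra generated by the $u_i$ and $d_i$ with $i\leq n$.

\begin{theorem}
The ideal $I\cap\U_n$ of $\U_n$ is generated by those of the relations \eqref{uu}--\eqref{shift} whose subscripts are all at most $n$, together with
\begin{equation}\label{cubic}
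(u_nd_n)u_{n-1}=u_{n-1}(u_nd_n),\qquad (u_nd_n)d_{n-1}=d_{n-1}(u_nd_n).
\end{equation}
\end{theorem}
\begin{proof}
Let $J_n$ be the ideal of $\U_n$ that these relations generate. It is preserved by $T$, and it lies in $J\subseteq I$ by the first sentence of the proof of Lemma~\ref{absorb}.

For subscripts up to $n$, the proofs of Lemmas~\ref{cancel} and~\ref{absorb} and Proposition~\ref{rows} leave $\U_n$ only once, namely to show that $u_nd_n$ commutes with $u_i$ and $d_i$ for $i<n$. Modulo $J_n$, this holds by \eqref{cubic} for $i=n-1$ and by \eqref{uu}--\eqref{du} for $i\leq n-2$. As before, it follows that $\U_n/J_n$ is spanned by the $a_\lambda b_\mu$ in which all parts are at most $n$. These are linearly independent modulo $I$ by Theorem~\ref{basis}, so $J_n=I\cap\U_n$.
\end{proof}

\section{Conclusion}

The proof of Theorem~\ref{basis} only rewrites words and compares coefficients, so it remains valid when $\CC$ is replaced by any commutative ring.

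The change of generators relies on having both kinds of operators, since $b_n$ is a product of down-operators. It is natural to ask whether the basis $a_\lambda b_\mu$ also leads to an equally short proof of the presentation in \cite{LS1,meinel} for the up-operators alone.

\end{document}
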